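# Shadowing and ω-limit sets on Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every polynomial with a connected, locally connected Julia set has shadowing on that set, and its ω-limit sets there are exactly the internally chain transitive sets. The same holds for every backward stable rational map. In the other direction, we prove a necessary condition for shadowing that applies to all rational maps and excludes Cremer points. For $e^{2\pi i\theta}z+z^2$ with θ of high type, shadowing holds if and only if θ is a Herman number. Finally, we give a rational map for which the characterization of ω-limit sets fails.

## 1. Results

Throughout, $f$ is a rational map of degree at least two, $J$ is its Julia set, and $d$ is the spherical metric. A *δ-pseudo-orbit* is a sequence with $d(f(x_j),x_{j+1})<\delta$.

The map $f|_J$ has *shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that every δ-pseudo-orbit in $J$ stays within ε of an orbit in $J$. It has *exact shadowing* (h-shadowing in [BGO]) if every finite δ-pseudo-orbit is traced in this way by an orbit ending exactly at its last point.

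A nonempty closed set Λ is *internally chain transitive* (ICT) if, for every δ, any two of its points are joined by a δ-pseudo-orbit in Λ with at least one step. Every ω-limit set is ICT [HSZ]. Barwell and Raines [BR] studied when Julia sets have shadowing and when the converse holds.

### Previous results

Both properties are classical for hyperbolic maps, going back to Bowen [Bo]. They hold for open expansive maps (see [BGO]), hence when $J$ contains no critical point. Barwell and Raines proved both for quadratic Julia sets that are dendrites. Barwell, Meddaugh and Raines [BMR] proved both for quadratic polynomials whose kneading sequence is periodic and not an $n$-tupling.

We know of no earlier result on these questions for maps with Siegel discs, Cremer points or Herman rings. Nor do we know of an earlier example of a Julia set on which either property fails.

### New results

A *pullback* of a disc $D$ is a component of $f^{-n}(D)$, $n\ge0$. Following Levin [Le], call $f$ *backward stable* if, for every $\varepsilon>0$, every point of $J$ other than a parabolic periodic point is the centre of a disc whose pullbacks all have diameter less than ε.

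Blokh and Oversteegen [BO] proved that a polynomial with connected, locally connected Julia set is backward stable away from its attracting and neutral cycles. Such a polynomial has no Cremer point, so it is backward stable in our sense. So are rational maps without recurrent critical points in $J$ [Ma], and topological Collet–Eckmann maps [PRS].

**Theorem A.** *If $f$ is backward stable, then $f|_J$ has exact shadowing, and the ω-limit sets of points of $J$ are exactly the ICT subsets of $J$. In particular, this holds for every polynomial, of any degree, whose Julia set is connected and locally connected.*

No contraction is assumed here. Pullbacks along the boundary of a Siegel disc do not shrink.

**Theorem B.** *Let $f$ be any rational map such that $f|_J$ has shadowing.*

1. *Every compact forward invariant set $X\subset J$ containing no critical point and no parabolic periodic point is hyperbolic: $\|Df^n\|>1$ on $X$ for some $n$. In particular, $f$ has no Cremer point.*
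2. *The forward orbit of each boundary component of a Siegel disc or Herman ring contains a critical point.*

Let $P_\theta(z)=e^{2\pi i\theta}z+z^2$ with θ irrational. Recall that θ is a *Herman number* if every analytic circle diffeomorphism with rotation number θ is analytically linearizable. It has *high type* if all its partial quotients exceed a certain universal constant.

**Theorem C.** *Suppose $P_\theta$ has a Siegel disc Δ bounded by a Jordan curve. Then $P_\theta|_J$ has shadowing if and only if the critical point lies on $\partial\Delta$. In that case the conclusions of Theorem A hold.*

*Consequently, for θ of high type, $P_\theta|_J$ has shadowing if and only if θ is a Herman number.*

The last statement uses Theorem B in the Cremer case. In the Siegel case it uses the theorem of Shishikura–Yang [SY] and Cheraghi [Ch]: for high type, $\partial\Delta$ is a Jordan curve, and it contains the critical point exactly when θ is Herman. The proof of Theorem C does not use local connectivity of $J$. It does use two a priori bounds from the preprints [DLy, DLi], stated in §5. Theorems A, B and D do not depend on them.

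**Theorem D.** *There is a cubic rational map whose Julia set contains an ICT continuum that is not the ω-limit set of any point.*

**Corollary.** *Let $f(z)=z^2+c$.*

- *If $f$ has no Siegel disc and is not infinitely renormalizable, then $f|_J$ has shadowing if and only if $f$ has no Cremer cycle.*
- *If $c$ is real, then $f|_J$ has shadowing.*
- *If $f$ is infinitely renormalizable and $f|_J$ has shadowing, then $\omega(0)$ is minimal.*

For the first two statements, apart from the Cremer case, either $f$ is hyperbolic or $J$ is connected and locally connected. This is due to Douady–Hubbard, Yoccoz [Hu], and Levin–van Strien [LS]. For the third, $\omega(0)$ contains no hyperbolic set [LP], so by Theorem B each of its minimal subsets contains $0$.

We do not prove the converse of Theorem B in general. Standard facts of complex dynamics are used as in [Mi]. In particular, there are finitely many periodic Fatou components and non-repelling cycles, and $f^n(U)\supset J$ for all large $n$ whenever the open set $U$ meets $J$.

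## 2. Following backward orbits

A *backward orbit* is a sequence $(x_t)$ in $J$ with $f(x_{t+1})=x_t$. A *δ-chain* is a finite δ-pseudo-orbit in $J$ read in reverse order. A point $y\in J$ *ε-follows* a sequence $(x_t)$ if it has a backward orbit $y=y_0,y_1,\dots$ with $d(x_t,y_t)<\varepsilon$ for every index $t$. Exact shadowing says that every δ-chain is ε-followed by its first point.

**Definition.** A family $\mathcal F$ of backward orbits is *capturing* if for every $\varepsilon>0$ there is $r\in(0,\varepsilon]$ such that for every $\eta>0$ there is $N$ with the following property. If $(x_t)\in\mathcal F$, $y\in J$ and $d(y,x_0)<r$, then for some $1\le t\le N$ the point $y$ ε-follows $x_0,\dots,x_t$ with $d(x_t,y_t)<\eta$.

**Lemma 1.** *Let $\mathcal F$ be capturing and $\varepsilon>0$. There are $r,N$ with the following property. Suppose that every piece $x_a,\dots,x_b$ of a finite sequence, with $0<b-a\le N$, is $r/4$-close to an initial segment of a member of $\mathcal F$. Then every $y\in J$ with $d(y,x_0)<r/2$ ε-follows the sequence.*

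*Proof.* Take $r$ for $\varepsilon/2$, and $N$ for $\eta=r/4$. A point within $r/2$ of $x_a$ can follow the approximating member of $\mathcal F$. It stays within ε of the sequence. After at most $N$ steps, either the sequence has ended or the point is again within $r/2$ of it. Repeat. ∎

Chains of bounded length and small δ are close to backward orbits. Hence **if the family of all backward orbits is capturing, then $f|_J$ has exact shadowing.**

**Lemma 2** (compare [BGO]). *Exact shadowing implies shadowing, and implies that every ICT subset of $J$ is the ω-limit set of a point of $J$.*

*Proof.* Shadowing follows by compactness. Let $\delta_k$ correspond to $\varepsilon=2^{-k}$. Given an ICT set Λ, concatenate $\delta_k$-pseudo-orbits in Λ that are $1/k$-dense in Λ. Call the resulting sequence $(x_n)$, with its $k$-th piece occupying the times $[n_k,n_{k+1}]$ and $n_1=0$.

Put $z_1=x_0$. Suppose $f^{n_k}(z_k)=x_{n_k}$. Apply exact shadowing to the orbit of $z_k$ up to time $n_k$, followed by the $k$-th piece. This gives $z_{k+1}$. The points $z_k$ converge to a point $z$ with $d(f^n(z),x_n)\le 2^{1-k}$ for $n\in[n_k,n_{k+1}]$. Thus $\omega(z)=\Lambda$. ∎

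## 3. Proof of Theorem A

Let $f$ be backward stable. Fix $\varepsilon_0>0$ smaller than $\operatorname{diam}J$ and than the distance between any two critical values.

Call a round disc $D$ *good* if its closure contains no attracting or parabolic periodic point and all its pullbacks have diameter less than $\varepsilon_0$. Each such pullback contains at most one critical value. By induction, all pullbacks of round subdiscs of $D$ are simply connected.

A Fatou point $u\in D$ has a disc neighbourhood $B$ whose pullbacks have uniformly bounded degree. Indeed, we can choose $B$ either inside a rotation domain or disjoint from all its forward images. In both cases a given critical point occurs at most once in any sequence of successive pullbacks. In the first case this is because critical points do not lie in rotation domains.

The next proposition replaces contraction. A pullback that does not shrink has high degree, and high degree provides short paths between preimages.

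**Proposition 3.** *Let $D$ be good, $Q\subset D\cap J$ compact, and $\eta>0$. The following holds for all large $n$. If $f^n(z)\in Q$ and $y\in Q$, then the component of $f^{-n}(D)$ containing $z$ contains a point $w$ with $f^n(w)=y$ and $d(w,z)<\eta$.*

*Proof.* Suppose there are counterexamples $n_i\to\infty$, $z_i\to z\in J$, $y_i\to y\in Q$. Put $g_i=f^{n_i}$, and let $D_i$ be the component of $g_i^{-1}(D)$ containing $z_i$. Pass to a subsequence so that the graphs of $g_i|_{\overline{D_i}}$ converge in the Hausdorff metric to a compact set Γ. The set
$$A=\{u\in D:(z,u)\in\Gamma\}$$
is nonempty and closed in $D$. We claim that $y\in A$.

Use a Möbius coordinate in which $D$ is a Euclidean disc. For $u\in A$ choose $w_i\in D_i$ with $w_i\to z$ and $g_i(w_i)\to u$. For small $s$, let $V_i(s)$ be the component of $g_i^{-1}(B(u,s))$ containing $w_i$, and let $k_i(s)$ be its degree.

*Case 1: for some $s$, the degrees $k_i(s)$ are bounded along a subsequence.*

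Let $\psi_i:\mathbb D\to V_i(s)$ be conformal with $\psi_i(0)=w_i$. These maps form a normal family. A nonconstant limit would give a fixed neighbourhood of $z$ that infinitely many $g_i$ map into $D$. This is impossible, since $z\in J$ and $J\not\subset D$. So $\psi_i\to z$ locally uniformly.

After identifying $B(u,s)$ with $\mathbb D$, the maps $g_i\circ\psi_i$ are Blaschke products of bounded degree whose values at $0$ tend to $0$. A subsequence therefore converges to a nonconstant finite Blaschke product, which is onto. Hence $B(u,s)\subset A$.

*Case 2: $k_i(s)\to\infty$ for all small $s$.*

Then $u\in J$. By backward stability, $\operatorname{diam}V_i(s)\le e(s)$, where $e(s)\to0$ as $s\to0$. We show that $y\in A$, and may assume $L=|y-u|>0$.

Translate the segment $[u,y]$ perpendicularly by distances in $(-s,s)$. For small $s$, the translates fill a rectangle in $D$. All but finitely many avoid the critical values of $g_i$, and each of those has $k_i(s)$ disjoint lifts starting in $V_i(s)$. Let $\lambda_i$ be the infimum of the spherical lengths of these lifts. Apply Cauchy–Schwarz to each lift, sum over the lifts, and integrate over the translates. This gives
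$$2s\,k_i(s)\,\lambda_i^2\le L\operatorname{area}(\widehat{\mathbb C}).$$
So $\lambda_i\to0$. The lifts lie in $D_i$ and end in $g_i^{-1}(B(y,s))$. Thus Γ contains a point $(z',y')$ with $d(z,z')\le e(s)$ and $|y-y'|\le s$. Letting $s\to0$ gives $y\in A$.

If Case 2 never occurs, then $A$ is open, so $A=D$. This proves the claim.

Now choose $w_i'\in D_i$ with $w_i'\to z$ and $g_i(w_i')\to y$. Take a disc in $D$ about $y$ whose pullbacks have diameter less than $\eta/2$. For large $i$, its pullback containing $w_i'$ contains a $g_i$-preimage of $y_i$. That preimage lies in $D_i$ and within η of $z_i$, a contradiction. ∎

*Proof of Theorem A.* We show that the family of all backward orbits is capturing. Fix ε, and let Π be the finite set of parabolic periodic points.

For $q\in J\setminus\Pi$, choose a good disc $D_q$ centred at $q$ whose pullbacks have diameter less than ε. Let $U_q$ be the concentric disc of half the radius. Proposition 3 gives the capturing property whenever $x_0,y\in U_q\cap J$.

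Let $h$ be the local inverse of $f$ near Π that preserves Π. Choose $\rho<\varepsilon/2$ so small that, for $p\in\Pi$, each component of $f^{-1}(B(p,\rho))$ either equals $h(B(p,\rho))$ or lies in some $U_q$ with $q\in f^{-1}(p)\setminus\Pi$.

Near $p$, the set $J\setminus\{p\}$ lies in the repelling petals. So there is a neighbourhood $U_p$ of $p$ such that, for $x\in U_p\cap J$, the distances $d(h^t(x),h^t(p))$ stay below ρ and tend to zero uniformly.

Suppose $x_0,y\in U_p\cap J$. Let $y$ use the branch $h$ as long as $(x_t)$ does. If this lasts for a sufficiently long time $N_1(\eta)$, the two orbits become η-close. Otherwise, by time $N_1$ both can enter the same $U_q$ with $q\in f^{-1}(\Pi)\setminus\Pi$, and Proposition 3 applies.

Finally, take $r$ to be a Lebesgue number of a finite subcover of $J$ by the sets $U_q$ and $U_p$. Lemmas 1 and 2 finish the proof. ∎

## 4. Proof of Theorem B

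We first show that, away from critical points, the number of separated orbits near a given sequence grows at most linearly. This is a local form of Gromov's volume argument [Gr]. We then show that failure of hyperbolicity produces exponentially many separated pseudo-orbits. That construction is motivated by Pérez-Marco's hedgehogs [PM].

Assume $f|_J$ has shadowing. Let $X\subset J$ be compact, forward invariant and free of critical points. Place a critical point at ∞ and use Euclidean distances near $X$. Choose $\rho>0$ so that $f$ is holomorphic and injective on $B(a,4\rho)$ for every $a\in X$.

**Lemma 4.** *Let $r_0,\dots,r_n>0$. For $j<n$, let $g_j$ be univalent near $\{|w|\le r_j\}$, with $g_j(0)=0$. Put $G_0=\mathrm{id}$ and $G_{j+1}=g_j\circ G_j$. The component Ω containing $0$ of $\{|G_j|<r_j,\ 0\le j\le n\}$ is simply connected. If $\psi:(\mathbb D,0)\to(\Omega,0)$ is conformal, then the maps $\varphi_j=G_j\circ\psi$ are univalent and*
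$$\max_j|\varphi_j(\zeta)|/r_j\longrightarrow1\qquad(|\zeta|\to1).$$

*Proof.* Apply the maximum principle successively to $G_0,\dots,G_n$. It shows that Ω contains the interior of each Jordan curve in Ω. At each point of $\partial\Omega$, one of the inequalities becomes an equality. ∎

An *$(\varepsilon,\delta)$-fork* is a pair of δ-pseudo-orbits $(x_j)_0^n$ and $(x'_j)_0^n$, lying within δ of $J$, such that
$$x_0=x_0'=x_n=x_n',\qquad \operatorname{dist}(x_j,X)\le\varepsilon,\qquad \varepsilon/2\le\max_j|x_j-x_j'|\le\varepsilon.$$

**Lemma 5.** *For each $\varepsilon\in(0,\rho]$, there is no $(\varepsilon,\delta)$-fork when δ is small enough.*

*Proof.* Concatenate $k$ loops, each chosen from the two sides of a fork. Each of the $2^k$ resulting sequences is close to a pseudo-orbit in $J$. For small δ, it is therefore traced within $\eta=\varepsilon/8$ by an orbit.

Put $m=kn$. We obtain $2^k$ points, any two of which are at least $2\eta$ apart at some time $j\le m$. Their orbits all stay within $3\rho$ of a single sequence $a_0,\dots,a_m\in X$.

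For each such point $z$, apply Lemma 4 to $f$ in coordinates centred along the orbit of $z$, with all $r_j=\eta$. This gives pairwise disjoint domains $\Omega_z$ inside
$$T=\{w:|f^j(w)-a_j|<4\rho,\ 0\le j\le m\}.$$
Write $\varphi_j=\sum_{l\ge1} b_{jl}\zeta^l$. Parseval's identity and Lemma 4 give
$$\sum_j\operatorname{area}f^j(\Omega_z)=\pi\sum_{j,l}l|b_{jl}|^2\ge\pi\sum_{j,l}|b_{jl}|^2\ge\pi\eta^2.$$
Each $f^j$ with $j\le m$ is injective on $T$. Summing over $z$ gives $2^k\eta^2\le16\rho^2(kn+1)$, which fails for large $k$. ∎

### Rotation domains

Call a level curve of the linearizing coordinate of a rotation domain, together with its forward images, a *rotation cycle*. We claim that **some neighbourhood of $X$ contains no rotation cycle.**

Suppose not. There are finitely many rotation domains, so level curves sufficiently close to $J$ have diameter greater than a fixed $\varepsilon\in(0,\rho]$. Given $\delta\le\varepsilon$, take a rotation cycle γ within δ of $X$.

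There is a circle action $R_s$ on γ that commutes with $f$ and is transitive on each curve. Let $s_*>0$ be least with $\max_{x\in\gamma}|R_{s_*}x-x|=\varepsilon$, and let $a$ attain this maximum. For large $m$, put
$$x_j=(f|_\gamma)^{j-m}(a),\qquad x_j'=R_{s_j}x_j,\qquad s_j=s_*\max(0,1-|j-m|/m).$$
Stop at a time $n>2m$ when $x_n$ is very close to $x_0$, and replace both last points by $x_0$. This is an $(\varepsilon,\delta)$-fork, contrary to Lemma 5.

The claim proves part 2. If the orbit of a boundary component contained no critical point, we could take it as $X$.

### Hyperbolicity

Suppose also that $X$ contains no parabolic periodic point. Fix $\varepsilon\le\rho$ so that the closed ε-neighbourhood $U$ of $X$ contains no rotation cycle and no attracting, parabolic or Siegel periodic point. By the classification of Fatou components, every forward orbit in $U$ lies in $J$. By compactness, closed pseudo-orbits in $U$ lie uniformly close to $J$ when their errors are small.

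Suppose $X$ is not hyperbolic. Then for each $n$ there is a point of $X$ where $|(f^n)'|\le1$. A limit of the corresponding empirical measures has an ergodic component with nonpositive Lyapunov exponent. Exponents on $J$ are nonnegative [Pr], so this exponent is zero. Choose a typical point $x$, and put $x_j=f^j(x)$.

Let $t>0$ and $0<\sigma<\varepsilon$. By the ergodic and recurrence theorems, there are arbitrarily large $n$ with
$$|x_{2n}-x_0|<\sigma,\qquad |(f^n)'(x_0)|\ge e^{-tn/2},\qquad |(f^n)'(x_n)|\le e^{tn/2}.$$
Apply Lemma 4 with $r_0=r_{2n}=\sigma$, all other $r_j=\varepsilon$, and
$$g_j(w)=\lambda_j\bigl(f(x_j+w)-x_{j+1}\bigr),\qquad \lambda_j=\begin{cases}e^{t},&j<n,\\ e^{-t},&j\ge n.\end{cases}$$
The Schwarz lemma gives $|\varphi_n'(0)|\le\varepsilon$. By the chain rule,
$$|\varphi_0'(0)|,\ |\varphi_{2n}'(0)|\le\varepsilon e^{-tn/2}.$$

For univalent φ on $\mathbb D$ with $\varphi(0)=0$, Prawitz's inequality [Du] bounds the mean of $|\varphi|^{1/4}$ on every circle $|\zeta|=r<1$ by $C|\varphi'(0)|^{1/4}$, with $C$ universal. So for large $n$, every such circle contains a point ζ with $|\varphi_0(\zeta)|<\sigma/2$ and $|\varphi_{2n}(\zeta)|<\sigma/2$. If $r$ is close to $1$, Lemma 4 forces $|\varphi_j(\zeta)|>\varepsilon/2$ for some $0<j<2n$.

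The sequence $x_j'=x_j+\varphi_j(\zeta)$ lies in $U$ and has errors at most $(e^t-1)\varepsilon$. Replace $x_0'$, $x_{2n}'$ and $x_{2n}$ by $x_0$. For any given δ, taking $t$ and σ small produces an $(\varepsilon,\delta)$-fork. This contradicts Lemma 5. ∎

## 5. Proof of Theorem C

Necessity follows from Theorem B. For sufficiency, conjugate $P_\theta$ to $f(z)=z^2+v$, and assume that $P=\partial\Delta$ is a Jordan curve containing $0$.

Then $f|_P$ is conjugate to the rotation by θ, and $P$ is the postcritical set. The *angle* of an arc of $P$ is its length in the rotation coordinate. Put $\Delta'=-\Delta$. The closures of Δ and Δ′ meet only at $0$, and every Fatou orbit either escapes or enters Δ. We use the following standard fact.

**(H)** *Small discs centred on a compact subset of $\mathbb C\setminus\overline\Delta$ have univalent, uniformly small pullbacks, whose diameters tend uniformly to zero.*

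Indeed, the inverse branches form a normal family. A nonconstant limit would give a Fatou orbit that neither escapes nor enters Δ.

### 5.1. External coordinates

Let $\pi:\overline{\mathbb H}\to\mathbb C\setminus\Delta$ be the holomorphic universal covering of the exterior, extended to the boundary. Normalize it by $\pi(y+1)=\pi(y)$ and $\pi(0)=v$. Define $G:\overline{\mathbb H}\to\overline{\mathbb H}$ by
$$\pi(G(y))=\sqrt{\pi(y)-v},$$
with the sign chosen so that $\pi G([0,1])=P$. The map $G$ is continuous, and univalent on $\mathbb H$. The preimages of $\pi(y)$ are $\pi G(y)$ and $\pi G(y+1)$.

For a real interval $A$, let $D(A)$ be the closed half-disc with diameter $A$. It consists of the points from which $A$ has harmonic measure at least $1/2$. The maximum principle gives the familiar inclusion
$$G(D(A))\subset D(G(A))\qquad(A\subset[0,1]).\tag{1}$$
The intervals $A$ and $G(A)$ have the same angle.

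Let $u$ be the harmonic measure of $\partial\Delta'$ in $\widehat{\mathbb C}\setminus(\overline\Delta\cup\overline{\Delta'})$. Extend it by $1$ on $\overline{\Delta'}$ and by $0$ on $\overline\Delta\setminus\{0\}$. By symmetry, every point has a preimage where $u\ge1/2$. Also, $u(\pi G(y))$ is the harmonic measure of $\bigcup_m[2m-1,2m]$ from $y\in\mathbb H$.

### 5.2. Consequences of the a priori bounds

For a rotation number of bounded type, the Siegel disc $Z$ is a quasidisc with the critical point on its boundary. So the notation above applies to it. Let $q_n$ be the continued fraction denominators, and let $l_n$ be the distance from $q_n\theta$ to $\mathbb Z$. There is a universal $K$ such that the following hold for all rotation numbers of bounded type.

**(I)** (Dudko–Lyubich [DLy]; restated in [DLi, §2.1].) If $L,I,R$ are consecutive arcs of $\partial Z$ of angle $l_n$, the family of curves outside $\overline Z$ joining $I$ to $\partial Z\setminus(L\cup I\cup R)$ has extremal width at most $K$.

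**(II)** (Dudko–Lim [DLi, Theorem A].) There is a closed quasidisc $\widehat B\supset -Z$ of diameter at most $K$, whose interior is disjoint from $Z$, such that all components of $f^{-k}(\widehat B)$, $k\ge0$, are $K$-quasidiscs.

Here $\widehat B$ is their pseudo-bubble of generation zero. Its diameter bound follows from their scale control in generation one.

Choose bounded type numbers $\theta_i\to\theta$, taking $\theta_i=\theta$ if θ has bounded type. Denote the associated objects by $f_i,Z_i,\pi_i,G_i,u_i,\widehat B_i$.

The length of an interval in external coordinates is its harmonic measure from ∞. By symmetry and monotonicity of harmonic measure, the preimage in $\partial Z_i$ of an arc has at least half its length. So an arc disjoint from its preimage has length at most $2/3$. For large $n$ this applies to $L\cup I\cup R$. Hence (I) gives a universal $\kappa\in(0,1)$ such that, for large $n$ and $i$,
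$$\text{adjacent intervals of angle }l_n\text{ have length ratio at least }\kappa.\tag{2}$$
Since $l_{n-2}>2l_n$, it follows that for $i\ge i(n)$ these lengths lie in an interval $[m_n,M_n]$ independent of $i$, with $m_n>0$ and $M_n\to0$.

**Lemma 6.** *Every Hausdorff limit $H$ of the sets $\overline{Z_i}$ satisfies $P\subset H\subset\overline\Delta$.*

*Proof.* The first inclusion holds because the critical orbit of $f$ is dense in $P$. For the second, we may assume θ has unbounded type. Let $S$ be the unbounded component of $\mathbb C\setminus H$. Along a subsequence, $\pi_i$ converges on $\mathbb H$ to a covering $\pi_\infty$ of $S$.

Fix $\xi\in\mathbb R$, take a large $n$ with $l_{n-1}>10l_n$, and let $i$ be large. The finite critical values of $f_i^{q_n}$ are separated by angles at least $l_{n-1}$. So on one side of ξ there are three consecutive intervals $L,I,R$ of angle $l_n$, starting at ξ, whose union has no such value in its interior.

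The branch of $f_i^{-q_n}$ along $\partial Z_i$ lifts to a univalent map $\Phi:\mathbb H\to\mathbb H$. It extends by reflection across $L\cup I\cup R$ and sends $I$ to $L$ or $R$. Let $y$ be the top point of $D(I)$. By (2) and Koebe distortion, $|\Phi'(y)|\asymp1$, and $\Phi(y)$ is at bounded hyperbolic distance from $y$. Koebe distortion for $\pi_i$ then gives
$$|(f_i^{q_n})'(\pi_i\Phi(y))|\le C,$$
with $C$ universal.

Let $i\to\infty$ for each such $n$. We obtain points $y_n\to\xi$ nontangentially such that $\pi_\infty(y_n)$ has an $f^{q_n}$-preimage where the derivative is at most $C$. By (H), every nontangential limit of $\pi_\infty$ lies in $\overline\Delta$. These limits are dense in $\partial S$. Therefore $S=\mathbb C\setminus\overline\Delta$. ∎

It follows that the Green functions of $\overline{Z_i}$ converge to that of $\overline\Delta$. Also $u_i\to u$ locally uniformly outside $\overline\Delta\cup\overline{\Delta'}$, because Beurling's estimate identifies the boundary values of any limit, except at $0$.

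**Lemma 7.** *The maximal diameter $b_k$ of a component of $f^{-k}(\Delta')$ tends to zero.*

*Proof.* By quasiconformal compactness, assume that $\widehat B_i$ converges to a closed quasidisc $\widehat B$. It contains $-P$, hence Δ′. Its interior is disjoint from $P$, hence from Δ. Compact subsets of its interior lie in $\widehat B_i$ for large $i$.

Suppose $b_k>\varepsilon$ for infinitely many $k$. For each such $k$, take a continuum $Y\subset f^{-k}(\Delta')$ of diameter greater than ε. For large $i$, it lies in one component of $f_i^{-k}(\widehat B_i)$. By (II), that component contains a round disc whose radius depends only on ε and $K$.

Take limits in $i$, and then along a subsequence of $k$. We obtain one disc $D$ with $f^k(D)\subset\operatorname{int}\widehat B$ for infinitely many $k$. But $D$ contains a Fatou point, whose orbit escapes or enters Δ. This is a contradiction. ∎

**Lemma 8.** *There is $\tau\in(0,1/2)$ such that $E=\{z\in J:u(z)\ge\tau\}$ has the following property. For every ε there is δ such that a backward orbit starting within δ of $P$ stays within ε of $P$ as long as $x_1,\dots,x_t\notin E$.*

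*Proof.* First consider $f_i$. Let $W_n$ be the union of the half-discs $D(A)$ over all intervals $A$ of angle at most $2l_n$. Then
$$\{\operatorname{Im}y\le m_n\}\subset W_n\subset\{\operatorname{Im}y\le M_n\}.$$

Suppose $y\in W_n\cap\mathbb H$ and $u_i(\pi_iG_i(y))<\tau$, with τ small. The description of this quantity as a harmonic measure shows that, after an even integer translation,
$$0<\operatorname{Re}y<1,\qquad \operatorname{Im}y\le C\tau\operatorname{dist}(\operatorname{Re}y,\mathbb Z),$$
with $C$ absolute. Choose τ so that $C\tau\le\kappa^2/4$.

Let $y\in D(A)$, where $A$ has angle at most $2l_n$. Suppose the interior of $A$ contains an integer. Then $\operatorname{Im}y\le\kappa^2|A|/4$. By (2), both intervals of angle $l_n$ adjacent to $\operatorname{Re}y$ have at least this length. So we may replace $A$ by $[\operatorname{Re}y-\operatorname{Im}y,\operatorname{Re}y+\operatorname{Im}y]$, which has angle at most $2l_n$. Thus we can always take $A\subset[0,1]$, and (1) gives $G_i(y)\in W_n$.

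Consequently, an $f_i$-backward orbit starting at height below $m_n$ stays at height at most $M_n$ while $u_i<\tau$ along it. Height is a constant multiple of the Green function. So this statement passes to the limit for each finite $f$-backward orbit starting outside $\overline\Delta$. Finally, a backward orbit starting in $P$ stays in $P$ until it enters $E$. ∎

### 5.3. Shadowing

**Step 1.** *For every ε there are $r_E(\varepsilon)\le\varepsilon$ and $e_t\to0$ with the following property. If $(x_t)$ is a backward orbit with $x_1\in E$, then every $y\in J$ within $r_E(\varepsilon)$ of $x_0$ ε-follows it, with $d(x_t,y_t)\le e_t$.*

Since $0\in E$, this includes every backward orbit of $v$.

Let $a_0\in\mathbb R$ be a lift of $0$, and let $B$ be the lift of $\overline{\Delta'}$ attached at $a_0$. Fix a half-disc Ω about $a_0$ that meets no other lift of $\overline{\Delta'}$. Every point of $E$ sufficiently close to $0$ has a lift $a$ close to $a_0$. Either $a\in B$, or $\partial B$ has harmonic measure at least $\tau/2$ from $a$ in $\Omega\setminus B$. This is because the semicircle has small harmonic measure near $a_0$.

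Consider the $2^t$ inverse branches
$$F=\pi\circ G(\cdot+k_t)\circ\dots\circ G(\cdot+k_1),\qquad k_j\in\{0,1\}.$$
They are continuous and uniformly bounded on $\overline\Omega$, and $\operatorname{diam}F(B)\le b_t$. The two-constants theorem gives
$$|F(a)-F(a_0)|\le Cb_t^{\tau/2}.$$
Use Lemma 7 for large $t$, and continuity for the finitely many remaining branches. We obtain $\sigma>0$ such that $d(F(a),F(a_0))<\varepsilon/2$ for all branches and all these lifts of $E\cap B(0,2\sigma)$.

If $|x_1|<\sigma$, choose a preimage $y_1\in E$ of $y$. It lies in $B(0,2\sigma)$ when $r_E$ is small. Apply to its lift the branches that produce $(x_t)$ from the lift of $x_1$. If $|x_1|\ge\sigma$, use (H), since $E\setminus B(0,\sigma)$ is compact and disjoint from $\overline\Delta$.

**Step 2.** *The backward orbits contained in $P$ form a capturing family.*

Call them $P$-orbits. Since $f|_P$ is conjugate to an irrational rotation, $P$-orbits that are close at one time are close at all times. Each also visits any given neighbourhood of $v$ in uniformly bounded time.

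Let $(x_t)$ be a $P$-orbit and put $r_1=r_E(\varepsilon/2)$. If $y$ is close enough to $x_0$, it has a lift in $D(A)$, where $A$ is an interval of small fixed angle centred at a lift of $x_0$. Pull back using (1) until the interval contains a lift of $v$. This takes bounded time. The two orbits stay as close as we wish, and both end as close to $v$ as we wish.

By Step 1, $y$ can now follow the $P$-orbit of $v$ within $r_1/4$. If the angle of $A$ was small enough, it thereby follows $(x_t)$ within $r_1/2$ for all time.

Given η, wait until $x_t$ is within $r_1/2$ of $v$, and so close that the $P$-orbits of $x_t$ and $v$ stay within $\min(\varepsilon,\eta)/2$. At that time $d(y_t,v)<r_1$. Apply Step 1 again to the $P$-orbit of $v$. After a further bounded time, the orbit of $y$ is within η of $(x_t)$.

**Step 3.** *The backward orbits starting in $P$ form a capturing family.*

Apply Step 2 to the $P$-orbit of $x_0$, with tolerance $r_E(\varepsilon)$. If $(x_t)$ leaves $P$ before capture, it enters $\overline{\Delta'}\cap J\subset E$. In that case switch to Step 1 just before it leaves.

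**Step 4.** *For every ε there is $r$ such that every finite backward orbit is ε-followed by every $y\in J$ within $r$ of its first point.*

By Step 2 and Lemma 1, there is $\delta_1$ such that a finite backward orbit staying within $\delta_1$ of $P$ is $r_E(\varepsilon)$-followed by every sufficiently close point. By Lemma 8, an orbit starting within some $\delta_2$ of $P$ stays within $\delta_1$ until it enters $E$. Just before that moment, switch to Step 1. For orbits starting at distance at least $\delta_2$ from $P$, use (H).

**Step 5.** *Exact shadowing.*

Given ε, make the following choices in order.

- Take $r$ from Step 3 for tolerance $\varepsilon/2$.
- Take $r'\le r/4$ from Step 4 for tolerance $r/4$.
- Take $N$ from Step 3 for $\eta=r'/2$.
- By compactness, take σ so that every σ-chain of at most $N$ steps starting within σ of $P$ is $r'/2$-close to a backward orbit starting in $P$.
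- By (H) and Lemma 1, take $\delta\le\sigma$ so that a δ-chain is $r/4$-followed by its first point whenever all its points, except possibly the last, are at distance at least σ from $P$.

Suppose $y$ is within $r'$ of the current point of a δ-chain. Until the chain next comes within σ of $P$, it is $r/4$-close to a true backward orbit of its current point. By Step 4, $y$ follows that orbit within $r/4$. So $y$ arrives within $r/2$ of the chain.

Step 3 now applies to a backward orbit starting in $P$ that approximates the next $N$ steps. It returns $y$ to within $r'$ of the chain, and keeps it within ε meanwhile. Starting with $y=x_0$, repeat until the chain ends. Lemma 2 completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

The maps
$$f_t(z)=e^{2\pi it}z^2\,\frac{z-4}{1-4z}$$
commute with reflection in the unit circle $\mathbb T$, and restrict to analytic diffeomorphisms of $\mathbb T$. The rotation number is continuous and monotone in $t$, and takes each irrational value exactly once.

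**Choice of the map.** We use the classical Baire argument. Let $T$ be the closure of the set of parameters with irrational rotation number. It is perfect, and its parameters with rational rotation number form a countable dense subset. At each of these, $\mathbb T$ contains a repelling or parabolic periodic point.

By lower semicontinuity of Julia sets, each condition $\operatorname{dist}(\mathbb T,J(f_t))<1/k$ is open and dense in $T$. So some $f=f_t$ has irrational rotation number and $\mathbb T\cap J\ne\emptyset$. By Denjoy's theorem, $\mathbb T\subset J$.

**Choice of an annulus.** Some neighbourhood of $\mathbb T$ contains no rotation cycle. Otherwise a boundary component of a rotation domain would lie in $\mathbb T$, and would equal $\mathbb T$ by minimality. That domain and its reflection would make $\mathbb T$ relatively open in $J$, and so $J=\mathbb T$. This is impossible, because $f^{-1}(\mathbb T)\ne\mathbb T$.

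We can therefore choose a closed symmetric round annulus $A$ about $\mathbb T$ with two properties. Every forward orbit in $A$ lies in $J$. On a neighbourhood of $A$, the map $f$ is univalent and preserves the two sides of $\mathbb T$.

**The ICT set.** Take $t_k\to t$ with Diophantine rotation numbers. By the Herman–Yoccoz theorem, $f_{t_k}$ has a Herman ring containing $\mathbb T$. Herman [He] proved that a rotation domain with Diophantine rotation number, on whose closure the map is injective, has a critical point on its boundary. Thus the ring is not contained in $A$.

The ring therefore contains a closed symmetric invariant subannulus $R_k\subset A$ that meets both components of $\partial A$. The set $R_k$ is connected and all its points are recurrent, so it is ICT for $f_{t_k}$.

Let Λ be a Hausdorff limit of the sets $R_k$. Pseudo-orbits in $R_k$ can be moved to nearby points of Λ, so Λ is an invariant ICT continuum for $f$. It lies in $A$, hence in $J$, and it has points on both sides of $\mathbb T$.

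If $\omega(z)=\Lambda$, the orbit of $z$ eventually stays in the neighbourhood where $f$ preserves the sides of $\mathbb T$. Then $\omega(z)$ lies in one closed side, a contradiction. ∎
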